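\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bX}{\bm{X}}
\newcommand{\that}{\widehat{\tau}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\rt}{\widetilde{\rho}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ssq}{SS}

\begin{document}

\begin{center}
{\Large\bf The exact worst-case coverage of the Wald interval\\[2pt] in completely randomized experiments}
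\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
When a few units dominate the outcome variation of a completely randomized experiment, the Wald interval for the average treatment effect can undercover. We determine its lowest possible coverage at every nominal level of at least $0.95$. With $N\ge100$ units, of which $N_1\ge2$ are treated and $N_0\ge2$ are controls, the minimum over all potential outcomes for the difference in means is exactly $\min(N_1,N_0)/N$. No bounded interval has a higher worst-case coverage. For Lin's regression-adjusted estimator with vanishing leverage, the same floor holds asymptotically. Under balanced allocation, this raises the known asymptotic floor of $0.421$ at the level $0.95$ to its optimal value $1/2$. Under unbalanced allocation, for which no floor was known, it gives the optimal one. We also obtain a positive floor at every critical value above one, and show that the floor $1/2$ fails at critical values close to one.
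\end{abstract}

\section{Introduction}
\label{sec:intro}

The usual confidence interval in a randomized experiment is an estimate of the average effect plus or minus $1.96$ standard errors. Its design-based justification treats the potential outcomes as fixed and requires each unit to contribute a negligible part of their variation \citep{Lin2013,LiDing2017}. This requirement is doubtful for heavy-tailed outcomes. It also cannot be verified, since half of the potential outcomes are never seen. It is therefore of interest to know what coverage the randomization guarantees by itself.

For symmetric observations, Student's statistic is controlled by tail bounds for sums of random signs \citep{Efron1969,BD2015,KellerKlein2022}. For randomized experiments, intervals with finite-sample coverage are available when the outcomes have a known range \citep{Freidling2026,Sandoval2026}. The closest work is that of \citet{CKW2026}, who allow arbitrary outcomes. Their Proposition 4.1 shows that, under balanced allocation, the nominal $95\%$ Wald interval has asymptotic coverage at least about $0.421$. Their Proposition 4.3(b) shows that one dominant unit can reduce the coverage to $\min(\pi,1-\pi)$, where $\pi$ is the treated proportion. They ask for the best floor at $\pi=1/2$, for a floor at $\pi\ne1/2$, and for an interval with a coverage guarantee in every population. A one-sided relative of these questions is the Manickam--Mikl\'os--Singhi conjecture, which states that a sample mean is at least the population mean with probability at least the sampling fraction, provided this fraction is at most $1/4$. See \citet{AHS2012}, the recent proof by \citet{WenLv2026}, and the Bernoulli version in \citet{Liu2026}. Those results concern one tail of a linear statistic, whereas coverage involves two tails and a random standard error.

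This article answers the three questions. At every nominal level of at least $0.95$, the worst-case coverage for the difference in means equals the proportion of units in the smaller arm (Theorem \ref{thm:exact}). This is an identity for each design with at least $100$ units and at least two units per arm. With covariates of vanishing leverage, the estimator of \citet{Lin2013} has the asymptotic floor $\min(\pi,1-\pi)$ (Theorem \ref{thm:adjusted}). No bounded interval has a higher floor, and the leverage condition cannot be dropped (Proposition \ref{prop:optimal}). At smaller critical values we give an explicit floor for every allocation, and an example in which the floor $1/2$ fails (Proposition \ref{prop:small}).

\section{Setup}
\label{sec:setup}

\subsection{Finite populations and the design}

We follow the setting of \citet{CKW2026}. Unit $i\le N$ has fixed potential outcomes $Y_i(1),Y_i(0)\in\R$ and fixed covariates $\bX_i\in\R^d$, with $d=0$ standing for no covariates. The target is $\tau_N=N^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$. A uniformly random set of $N_1$ units is treated, $Z_i$ indicates that unit $i$ belongs to it, and $Y_i(Z_i)$ is observed. Throughout, $N_1\ge2$ and $N_0=N-N_1\ge2$. Asymptotic statements refer to an arbitrary sequence of populations with $d$ fixed.

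\begin{assumption}[Limiting allocation]
\label{ass:design}
As $N\to\infty$, $N_1/N\to\pi\in(0,1)$.
\end{assumption}

If $d\ge1$, let $\overline{\bX}$ be the population mean of the covariates, and suppose that $\mathbf G=\sum_i(\bX_i-\overline{\bX})(\bX_i-\overline{\bX})^\top$ is nonsingular.

\begin{condition}[Vanishing leverage]
\label{cond:lev}
Either $d=0$, or $\max_i(\bX_i-\overline{\bX})^\top\mathbf G^{-1}(\bX_i-\overline{\bX})\to0$.
\end{condition}

Let $e_i(z)$ be the residuals from the least squares regression of $Y_i(z)$ on an intercept and $\bX_i$ over all $N$ units, and put $r_N^2=\sum_i\{e_i(1)^2+e_i(0)^2\}$.

\subsection{The estimator and the Wald interval}

Within arm $z$, regress the observed outcomes on an intercept and the covariates, taking the slope to be zero if the centered Gram matrix of the arm is singular. Let $\widehat\mu_z$ be the fitted value at $\overline{\bX}$, and let $s_z^2$ be the residual sum of squares divided by $N_z-1$. Put
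\[
\that=\widehat\mu_1-\widehat\mu_0,\qquad \Vh=\frac{s_1^2}{N_1}+\frac{s_0^2}{N_0},\qquad T_N=\frac{\that-\tau_N}{\Vh^{1/2}}.
\]
For $d=0$, $\that$ is the difference in means and $\Vh$ is Neyman's variance estimator. For $t>0$, we read $\{|T_N|\le t\}$ as the coverage event $\{|\that-\tau_N|\le t\Vh^{1/2}\}$, also when $\Vh=0$. The worst-case coverage for the difference in means is
\[
\cC(N_1,N_0,t)=\inf\pr(|T_N|\le t),
\]
where $d=0$ and the infimum is over all values of the $2N$ potential outcomes.

\section{Coverage under arbitrary allocation}
\label{sec:main}

\subsection{The exact floor}

Let $t_0=3.84^{1/2}\in(1.9595,1.9596)$. The normal critical value of nominal level $0.95$ is $1.95996\ldots$, which exceeds $t_0$.

\begin{theorem}
\label{thm:exact}
Suppose $N\ge100$ and $N_1,N_0\ge2$. Then, for every $t\ge t_0$,
\[
\cC(N_1,N_0,t)=\frac{\min(N_1,N_0)}{N}.
\]
\end{theorem}

Section \ref{sec:proofexact} proves Theorem \ref{thm:exact}. The infimum is attained by the example of \citet{CKW2026}. Let $Y_1(1)=1$ and let all other potential outcomes be zero. If unit 1 is treated, $T_N=N_0/N$, and otherwise $\that=\Vh=0$ while $\tau_N>0$. The coverage is thus $N_1/N$, and exchanging the arms gives $N_0/N$. The content of the theorem is that no population is worse.

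The proof has two parts. A second-moment bound gives the floor unless one unit dominates in a precise sense. In the remaining case, the interval usually covers when this unit is in one of the arms, and it may rarely cover when the unit is in the other. A miss in the favorable arm requires a large deviation of the other units. We show that smaller deviations of these units produce coverage in the unfavorable arm, often enough to offset all such misses. Both probabilities can be exponentially small in $N$, so we compare them directly with each other.

\begin{theorem}
\label{thm:adjusted}
Suppose Assumption \ref{ass:design} and Condition \ref{cond:lev} hold. Then, for every $t>t_0$,
\[
\liminf_{N\to\infty}\pr(|T_N|\le t)\ge\min(\pi,1-\pi).
\]
In particular, under balanced allocation, the Wald interval of nominal level $0.95$ has asymptotic coverage at least $1/2$.
\end{theorem}

Section \ref{sec:proofadjusted} proves Theorem \ref{thm:adjusted}. The outcomes are unrestricted, and the example above shows that the bound is sharp for every $\pi$.

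\subsection{Other intervals and other critical values}

The next proposition shows that the floor cannot be raised by changing the interval, and that regression adjustment needs a restriction on the covariates.

\begin{proposition}
\label{prop:optimal}
Fix $N_1,N_0\ge2$.
\begin{enumerate}
\item[(a)] Every interval that is a function of the observed data and is always bounded has worst-case coverage at most $\min(N_1,N_0)/N$.
\item[(b)] For $d=1$ and every $t>0$, there is a population with $\pr(|T_N|\le t)=0$.
\end{enumerate}
\end{proposition}

Section \ref{sec:proofprops} proves Proposition \ref{prop:optimal}. Part (a) is the argument of \citet{BahadurSavage1956} in a finite population. Together with Theorem \ref{thm:exact}, it shows that for $N\ge100$ the unadjusted $95\%$ Wald interval maximizes the worst-case coverage among all bounded intervals, whether or not they use covariates.

Some lower bound on $t$ is necessary. If $d=0$, $Y_1(1)=Y_1(0)=1$ and all other outcomes vanish, then $|T_N|=1$, so $\cC(N_1,N_0,t)=0$ for $t<1$. Tomaszewski's inequality \citep{KellerKlein2022} might suggest that $t\ge1$ suffices for the floor $1/2$ under balanced allocation. Part (b) below shows that it does not.

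\begin{proposition}
\label{prop:small}
Suppose Assumption \ref{ass:design} holds, and let $\pi_*=\min(\pi,1-\pi)$.
\begin{enumerate}
\item[(a)] Under Condition \ref{cond:lev}, for every $t>1$,
\[
\liminf_{N\to\infty}\pr(|T_N|\le t)\ge\min\left\{\frac{\pi_*(t^2-1)}{t^2-\pi_*},\ \frac{(t^2-1)^2}{(t^2-1)^2+2}\right\}.
\]
\item[(b)] Let $d=0$ and $\pi=1/2$. Let $(Y_i(1),Y_i(0))$ be $(9,3)$ for $i\le3$, $(7,11)$ for $i=4$, and $(0,0)$ for $i>4$. Then $\pr(|T_N|\le t)\to7/16$ for $1\le t<(45/44)^{1/2}$.
\end{enumerate}
\end{proposition}

Section \ref{sec:proofprops} proves Proposition \ref{prop:small}. At the nominal level $0.90$ and $\pi=1/2$, the floor in part (a) exceeds $0.386$, against about $0.341$ from \citet[Proposition 4.1]{CKW2026}.

\section{Discussion}

At nominal levels of $0.95$ and above, a single outlying potential outcome is the worst case for the Wald interval, whatever the allocation. The resulting guarantee is the largest that a bounded interval can have, and it is highest when the arms are equal.

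Two cases are not settled here. Theorem \ref{thm:exact} omits the finitely many designs with $N<100$. Also, the smallest critical value beyond which the floor $\min(\pi,1-\pi)$ holds is unknown. For $\pi=1/2$ it lies between $1.011$ and $t_0$, and we have not proved the sharp floor at the nominal level $0.90$.

\section*{Supplementary Material}

Section \ref{sec:conv} collects notation and quoted results. Sections \ref{sec:dominant}--\ref{sec:proofexact} establish Theorem \ref{thm:exact}, and Section \ref{sec:rest} contains the other proofs.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Conventions and external results}
\label{sec:conv}

Write $n=N_1$, $m=N_0$, $p=n/N$, $q=m/N$, $p_*=\min(p,q)$, $q_*=\max(p,q)$, and $z_+=\max(z,0)$. Let
\[
x_i=e_i(1)/p,\qquad y_i=e_i(0)/q,\qquad c_i=x_i+y_i,\qquad S=\sum_i(Z_i-p)c_i .
\]
For a finite family of numbers, $\ssq$ denotes the sum of squared deviations from their average. Adjoining a number $x$ to $j$ numbers with average $\overline x$ increases $\ssq$ by $j(x-\overline x)^2/(j+1)$. If $d=0$, then $N(\that-\tau_N)=S$ and $N^2\Vh=Q$, where
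\[
Q=\frac{n}{n-1}\ssq(x_i:Z_i=1)+\frac{m}{m-1}\ssq(y_i:Z_i=0).
\]
Neither $S$ nor $Q$ changes when a constant is added to all $x_i$ or to all $y_i$. We take $d=0$ in Sections \ref{sec:dominant}--\ref{sec:proofexact}.

The sum of a uniformly random $J$-subset of $M$ numbers $w_i$ has variance at most
\begin{equation}
\label{eq:srs}
\frac{J(M-J)}{M(M-1)}\sum_iw_i^2 .
\end{equation}
Cantelli's inequality states that $\pr(\xi>\E\xi-\delta)\ge\{1+\var(\xi)/\delta^2\}^{-1}$ for $\delta>0$. We also use two results from the literature.

\begin{enumerate}
\item[(E1)] \citet[Theorem 1.2]{KellerKlein2022}. For real $\sigma_1,\dots,\sigma_J$ and independent uniform signs $\epsilon_j$, we have $\pr\{(\sum_j\sigma_j\epsilon_j)^2\le\sum_j\sigma_j^2\}\ge1/2$.
\item[(E2)] \citet[Proposition 2.1 and Lemma 2.2]{CKW2026}. Under Assumption \ref{ass:design} and Condition \ref{cond:lev}, both within-arm Gram matrices are nonsingular with probability tending to one. If also $r_N>0$, then
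\[
N(\that-\tau_N)=S+o_p(r_N),\qquad N^2\Vh=V_N+o_p(r_N^2),
\]
where $V_N=\sum_i\{Z_ix_i^2+(1-Z_i)y_i^2\}$.
\end{enumerate}

\section{Reduction to one dominant unit}
\label{sec:dominant}

\subsection{A second-moment bound}

Fix $\kappa>1$. Let $\mu_i=px_i-qy_i=pc_i-y_i$ and $u_i=px_i^2+qy_i^2=pqc_i^2+\mu_i^2$. Define
\begin{align*}
a_i&=\kappa u_i-pqc_i^2=(\kappa-1)pqc_i^2+\kappa\mu_i^2,\\
b_i&=\kappa(x_i^2-y_i^2)-(q-p)c_i^2=(\kappa-1)(q-p)c_i^2+2\kappa c_i\mu_i .
\end{align*}
Then
\begin{equation}
\label{eq:ab}
a_i\ge(\kappa-1)u_i,\qquad p_*|b_i|\le\{\kappa/(\kappa-1)\}^{1/2}a_i .
\end{equation}
The second inequality follows from $pq=p_*|q-p|+p_*^2$ and
$2\kappa p_*|c_i\mu_i|\le\{\kappa/(\kappa-1)\}^{1/2}\{(\kappa-1)p_*^2c_i^2+\kappa\mu_i^2\}$.

\begin{lemma}
\label{lem:moments}
Let $F=(1-1/N)(\kappa Q-S^2)$, $\eta=1.5/(N-2)$, and $\theta=\{1+\kappa q_*/(Np_*-1)\}/(\kappa-1)$. Then
\[
\E F=\sum_ia_i,\qquad
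\var F\le(1+\eta)^2pq\sum_ib_i^2+2\theta^2\left\{1+\frac{2}{N(N-3)}\right\}\sum_{i\ne j}a_ia_j .
\]
\end{lemma}

\begin{proof}
Let $\zeta_i=Z_i-p$ and $H=cc^\top+\kappa xx^\top/(n-1)+\kappa yy^\top/(m-1)$. Since the vectors $x$ and $y$ sum to zero, $H$ has zero row sums, and
\[
\kappa Q-S^2=\kappa\sum_i\left\{\frac{nZ_ix_i^2}{n-1}+\frac{m(1-Z_i)y_i^2}{m-1}\right\}-\zeta^\top H\zeta .
\]
Let $\Ht$ have zero diagonal and off-diagonal entries
\[
\Ht_{ij}=H_{ij}+\frac{H_{ii}+H_{jj}}{N-2}-\frac{\tr H}{(N-1)(N-2)} .
\]
Its row sums vanish, so $\zeta^\top\Ht\zeta=Z^\top\Ht Z$. From $\sum_i\zeta_i=0$ and $\zeta_i^2=pq+(q-p)\zeta_i$ we get
\[
\zeta^\top H\zeta=\frac{Npq}{N-1}\tr H+\frac{m-n}{N-2}\sum_iH_{ii}\zeta_i+Z^\top\Ht Z .
\]
Collecting the coefficients of $x_i^2$, $y_i^2$ and $c_i^2$ yields
\begin{equation}
\label{eq:hoeffding}
\kappa Q-S^2=\frac{N}{N-1}\sum_ia_i+\frac{N}{N-2}\sum_ib_i\zeta_i-Z^\top\Ht Z .
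\end{equation}
For $i\ne j$, $\E(Z_iZ_jZ_l)$ depends only on whether $l\in\{i,j\}$. The zero row sums therefore imply that $Z^\top\Ht Z$ has mean zero and is uncorrelated with each $Z_l$. Grouping pairs of pairs by the size of their intersection gives
\[
\var(Z^\top\Ht Z)=2\,\E(Z_1Z_2-2Z_1Z_2Z_3+Z_1Z_2Z_3Z_4)\sum_{i\ne j}\Ht_{ij}^2 .
\]
The expectation equals $n(n-1)m(m-1)/\{N(N-1)(N-2)(N-3)\}$. Since $(n-1)(m-1)\le nm(1-2/N)^2$, it is at most $p^2q^2N(N-2)/\{(N-1)(N-3)\}$.

Off the diagonal, $H-\Ht$ has entries of the form $v_i+v_j$, so it is orthogonal to $\Ht$. As $H$ is positive semidefinite,
$\sum_{i\ne j}\Ht_{ij}^2\le\sum_{i\ne j}H_{ij}^2\le\sum_{i\ne j}H_{ii}H_{jj}$.
Moreover, $pqH_{ii}\le\{1+\kappa q_*/(Np_*-1)\}u_i\le\theta a_i$. Finally, apply \eqref{eq:srs} to the linear term in \eqref{eq:hoeffding}, and use $N(N-1)/(N-2)^2\le(1+\eta)^2$.
\end{proof}

\subsection{The form of a counterexample}

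From here to the end of Section \ref{sec:proofexact}, $\kappa=t_0^2=3.84$ and $N\ge100$. Put
\[
k=\max\{1,1/(2p)\},\qquad \ell=2pk,\qquad \Gamma=1.04+4.4/n .
\]
The coverage is unchanged if we relabel the units, exchange the arms, translate either potential outcome, or multiply all outcomes by a nonzero constant. In the next lemma, all symbols refer to the population after these operations.

\begin{lemma}
\label{lem:dominant}
If $\pr(S^2\le\kappa Q)<p_*$, then these operations can be used to arrange that $p<0.55$, $\sum_{i\ge2}x_i=\sum_{i\ge2}y_i=0$, and
\begin{equation}
\label{eq:normal}
pc_1-\lambda y_1=\ell,\qquad \sum_{i\ge2}u_i\le1.46\,\Gamma p_*k\le0.73\,\Gamma .
\end{equation}
Here $\lambda=t_0p/(t_0-q)<0.72$ if $y_1>0$, and $\lambda=0$ otherwise.
\end{lemma}

\begin{proof}
Start with $x$ and $y$ centered. Not all $a_i$ vanish, since otherwise the coverage is one. Label the units so that $a_1$ is the largest. Exchanging the arms changes the sign of $b_1$, and negating the outcomes changes the sign of $c_1$ but not that of $b_1$. We may thus assume $b_1,c_1\ge0$.

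\emph{The other units.} Let $g_i=(1+\eta)p_*|b_i|-a_i$. Since $\eta\le0.0154$, \eqref{eq:ab} gives $0\le a_i+g_i\le1.181a_i$. Hence
\begin{equation}
\label{eq:g}
(a_i+g_i)^2-a_i^2\le\min\{0.395a_i^2,\ 2.181a_i(g_i)_+\}.
\end{equation}
With $n_*=Np_*$, we have
\[
(\kappa-1)\theta\,(p_*/q_*)^{1/2}=(p_*/q_*)^{1/2}+\frac{\kappa(p_*q_*)^{1/2}}{n_*-1}\le1.102 .
\]
Indeed, the sum is at most $1+1.92/19$ if $p_*\ge0.2$. Otherwise it is at most $0.5+0.384\,n_*^{1/2}/(n_*-1)<1.05$. By Cantelli's inequality, the hypothesis forces $(\E F)^2<(p_*/q_*)\var F$. Lemma \ref{lem:moments} then gives
\[
\Big(\sum_ia_i\Big)^2<\sum_i(a_i+g_i)^2+0.302\sum_{i\ne j}a_ia_j .
\]
Let $A=\sum_{i\ge2}a_i$. Since $\sum_{i\ne j}a_ia_j\ge2a_1A$, it follows from \eqref{eq:g} that
\[
1.396\,a_1A<\min\{0.395a_1^2,\ 2.181a_1(g_1)_+\}+0.395A\max_{i\ge2}a_i .
\]
Bounding the maximum by $a_1$ gives $A<0.395a_1$. Bounding it now by $0.395a_1$ gives $1.2399A<2.181(g_1)_+$. Thus $g_1>0$, and by \eqref{eq:ab},
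\begin{equation}
\label{eq:rest}
\sum_{i\ge2}u_i\le A/2.84\le0.62\,g_1 .
\end{equation}

\emph{The first unit.} If $p>1/2$, maximizing $g_1=(1+\eta)qb_1-a_1$ over $\mu_1$ gives
\[
g_1\le qc_1^2\{\kappa(1+\eta)^2q-(\kappa-1)(2p-q)\}.
\]
The expression in braces is negative for $p\ge0.55$, so $p<0.55$.

Let $B=pc_1$ and $g=(1+\eta)pb_1-a_1$. Completing the square and using $\eta/p\le1.54/n$, we obtain
\[
g=\{1+2\eta+\kappa\eta^2+(\kappa-1)\eta/p\}B^2-\kappa(y_1+\eta B)^2\le\Gamma B^2-\kappa(y_1)_+^2 .
\]
As $g\ge g_1>0$ and $\Gamma<\kappa$, this gives $B>(y_1)_+$, so $B-\lambda y_1>0$. Since $n\ge100p$ and $p<0.55$,
\[
\frac{\Gamma\lambda^2}{\kappa}\le\frac{1.04p^2+0.044p}{(p+0.9595)^2}\le0.15 .
\]
The Cauchy--Schwarz inequality applied to $B=(B-\lambda y_1)+\lambda(y_1)_+$ therefore yields $g\le\Gamma(B-\lambda y_1)^2/0.85$.

We also have $g_1\le(p_*/p)^2g$. This is an equality if $p\le1/2$. If $p>1/2$, then $\Gamma<\kappa-1$ and $a_1\ge(\kappa-1)(q/p)B^2\ge(q/p)g$, so
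\[
g_1=(q/p)g-(1-q/p)a_1\le(q/p)^2g .
\]
With \eqref{eq:rest}, this proves $\sum_{i\ge2}u_i\le0.73\,\Gamma(p_*/p)^2(pc_1-\lambda y_1)^2$.

Now translate $x$ and $y$ so that they sum to zero over $i\ge2$. This does not increase $\sum_{i\ge2}u_i$, and it multiplies $(x_1,y_1)$ by $N/(N-1)$, so the last inequality persists. Rescale so that $pc_1-\lambda y_1=2pk$. Then \eqref{eq:normal} follows from $2p_*k\le1$.
\end{proof}

\section{Two comparison inequalities}
\label{sec:compare}

The first inequality compares the far tail of a sample sum with a nearer tail. It uses an exchangeable pair \citep{Stein1986}. A related inequality for truncated moments of sample sums appears in \citet[Lemma 3.1]{WenLv2026}.

\begin{lemma}
\label{lem:tail}
Let $w_1,\dots,w_L$ sum to zero, with $L\ge5$. Let $W$ be their sum over a uniformly random $j$-subset, where $0<j<L$. Suppose $h\ge0$ and $r>0$ satisfy
\begin{equation}
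\label{eq:tailcond}
\frac{\max(j,L-j)\sum_iw_i^2+2h^2}{L-4}\le3r^2+2hr .
\end{equation}
Then the convex nondecreasing function $\psi(z)=(z-r)_+^2(z+h+2r)$ satisfies
\[
\E\psi(W-h)\le r^2(h+2r)\,\pr(W>h).
\]
\end{lemma}

\begin{proof}
Obtain $W'$ by swapping a uniformly chosen element of the subset with a uniformly chosen element of its complement. The pair $(W,W')$ is exchangeable. Given the subset, $\Delta=W-W'$ has mean $LW/\{j(L-j)\}$ and second moment at most $(K+2W^2)/\{j(L-j)\}$, where $K=\max(j,L-j)\sum_iw_i^2$.

Let $z=(W-h)_+$ and $z'=(W'-h)_+$. The function $w\mapsto(w-h)_+^2$ has a convex derivative, so the trapezoid rule gives $\Delta(z^2-z'^2)\le\Delta^2(z+z')$. By exchangeability, $\E(\Delta z^2)\le\E(\Delta^2z)$, and hence $L\,\E(Wz^2)\le\E\{(K+2W^2)z\}$. On $\{z>0\}$ we have $W=h+z$, so
\[
\E\{(L-2)z^3+(L-4)hz^2\}\le(K+2h^2)\,\E z .
\]
By \eqref{eq:tailcond}, $\E\{z^3+hz^2-(3r^2+2hr)z\}\le0$. The claim follows by integrating the identity
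\[
z^3+hz^2-(3r^2+2hr)z+r^2(h+2r)=(z-r)^2(z+h+2r)
\]
over $\{z>0\}$.
\end{proof}

The second inequality turns a change of sign into coverage. Its proof combines the reversal of the assignment used by \citet{CKW2026} with a stopping argument of the kind used by \citet{BNR2002}.

\begin{lemma}
\label{lem:cube}
For $j\le J$, let $\xi_j=s_j+\sigma_j\epsilon_j$ and $\xi_j^*=s_j-\sigma_j\epsilon_j$, where $s_j$ and $\sigma_j$ are real and the $\epsilon_j$ are independent uniform signs. Then
\[
\pr\Big\{\Big(\sum_j\xi_j\Big)^2\le\sum_j\xi_j^2\Big\}\ge\frac14\,\pr\Big(\sum_j\xi_j>0\ge\sum_j\xi_j^*\Big).
\]
\end{lemma}

\begin{proof}
We may take $\sigma_j\ge0$. Let $s=\sum_js_j$ and $R_j=\sum_{i>j}\sigma_i\epsilon_i$, and let $\mathcal A$ be the event on the left. The event on the right implies $R_0>0$ and $R_0\ge|s|$. It therefore suffices to prove
\begin{equation}
\label{eq:eighth}
\pr(\mathcal A)\ge\pr(|R_0|\ge|s|)/8 .
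\end{equation}
Let $\mathcal B_j=\{R_j^2\le\sum_{i>j}\xi_i^2\}$. Reversing all signs preserves $R_j^2$, and at least one of $\sum_{i>j}\xi_i^2$ and $\sum_{i>j}(\xi_i^*)^2$ is at least $\sum_{i>j}\sigma_i^2$. Hence $\pr(\mathcal B_j)\ge1/4$ by (E1). If $s=0$, then $\mathcal A=\mathcal B_0$ and \eqref{eq:eighth} holds. Otherwise, negating all $\xi_j$ if necessary, assume $s<0$.

Let $M_j=s+\sum_{i\le j}\sigma_i\epsilon_i$. Let $I$ be the first $j$ with $M_{j-1}+\sigma_j\ge0$, and $I=\infty$ if there is none. The event $\{I=j\}$ depends only on $\epsilon_1,\dots,\epsilon_{j-1}$, and on it $-\sigma_j\le M_{j-1}<0$. If $R_0\ge|s|$, then $I<\infty$ and $R_{I-1}>0$. By symmetry of $R_{j-1}$, it follows that
\[
\pr(I<\infty)\ge2\pr(R_0\ge|s|)=\pr(|R_0|\ge|s|).
\]

Fix all signs other than $\epsilon_j$ so that $\{I=j\}\cap\mathcal B_j$ occurs. For $\epsilon_j=\pm1$, let $U_\pm=M_{j-1}\pm\sigma_j+R_j$ be the value of $\sum_i\xi_i$, and let $D_\pm$ be the value of $(\sum_i\xi_i^2)^{1/2}$. Then $U_+\ge R_j\ge-D_+$ and $U_-\le R_j\le D_-$. If $\mathcal A$ failed for both values of $\epsilon_j$, we would have $U_+>D_+$ and $U_-<-D_-$. This would give
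\[
2\sigma_j=U_+-U_->|s_j+\sigma_j|+|s_j-\sigma_j|,
\]
which is impossible. Since $\{I=j\}$, $\epsilon_j$ and $\mathcal B_j$ are independent, $\pr(\mathcal A)\ge\pr(I<\infty)/8$, and \eqref{eq:eighth} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}
\label{sec:proofexact}

The upper bound was shown after the theorem, and it suffices to prove the lower bound at $t=t_0$. Suppose that some population has coverage below $p_*$, and normalize it as in Lemma \ref{lem:dominant}. Then
\[
m\ge46,\qquad n<11m/9,\qquad 1\le\ell<1.1,\qquad \Gamma\le1.04+0.088k .
\]
Let $\pr_z$ be the conditional law given $Z_1=z$. The coverage equals
\begin{equation}
\label{eq:split}
p-p\,\pr_1(S^2>\kappa Q)+q\,\pr_0(S^2\le\kappa Q).
\end{equation}
We show that \eqref{eq:split} is at least $p_*$, a contradiction. Conditioning on the largest unit, and coupling a sample with a disjoint one as in Step 3, are familiar from the one-sided problem \citep{AHS2012,WenLv2026,Liu2026}.

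Let $\nu=1+\lambda/(m-1)\le1.016$. For $i\ge2$ let $w_i=x_i+\nu y_i$, and put $W=\sum_{i\ge2}Z_iw_i$. The $w_i$ sum to zero, and $w_i^2\le u_i(1/p+\nu^2/q)\le1.018u_i/(pq)$. By \eqref{eq:normal},
\begin{equation}
\label{eq:w}
\sum_{i\ge2}w_i^2\le1.5\,\Gamma k/q_* .
\end{equation}
The argument uses the constants in Table \ref{tab:const}, from the row that contains $n$.

\begin{table}[ht]
\centering
\caption{Constants for the proof of Theorem \ref{thm:exact}. Each row satisfies \eqref{eq:alpha}, \eqref{eq:gamma} and \eqref{eq:delta}.}
\label{tab:const}
\begin{tabular}{lcccccc}
\toprule
 & bound on $\Gamma$ & $\alpha$ & $\gamma_+$ & $\gamma_-$ & $\delta_+$ & $\delta_-$\\
\midrule
$n\ge20$ & 1.26 & 0.41 & 1.45 & 2.31 & 0.187 & 0.028\\
$5\le n\le19$ & 1.92 & 0.55 & 1.31 & 2.17 & 0.270 & 0.033\\
$2\le n\le4$ & 3.24 & 0.88 & 0.99 & 1.85 & 0.840 & 0.052\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Step 1. If unit 1 is treated, a miss forces $|W|$ to be large.}
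Let $Z_1=1$, and let $\overline x$ be the average of $x_i$ over the other $n-1$ treated units. Then $Q\ge(x_1-\overline x)^2$, so a miss implies $\pm S>t_0(x_1-\overline x)$ for one of the two signs. Since $S=qc_1+\sum_{i\ge2}Z_ic_i$, this reads
\[
\pm W>t_0x_1\mp qc_1-\sum_{i\ge2}Z_iv_i,\qquad v_i=\frac{t_0x_i}{n-1}\mp\frac{\lambda y_i}{m-1}.
\]
The $v_i$ sum to zero over $i\ge2$. Two applications of the Cauchy--Schwarz inequality give
\[
\Big(\sum_{i\ge2}Z_iv_i\Big)^2\le\frac{(n-1)m}{N-1}\sum_{i\ge2}v_i^2
\le\frac{N}{N-1}\left\{\frac{\kappa q}{p(n-1)}+\frac{\lambda^2(n-1)}{(m-1)^2}\right\}\sum_{i\ge2}u_i .
\]
Here $q/p\le4pk^2\le0.04nk^2$ and $\lambda^2(n-1)/(m-1)^2\le0.0143$. The right side is thus at most $\alpha^2k^2$, because
\begin{equation}
\label{eq:alpha}
0.738\,\Gamma\{0.1536\,n/(n-1)+0.0143\}\le\alpha^2 .
\end{equation}
The definition of $\lambda$ and \eqref{eq:normal} give $t_0x_1-qc_1=(t_0-q)c_1-t_0y_1\ge(t_0-q)\ell/p$ and $c_1\ge\ell/p$. Hence $t_0x_1\mp qc_1\ge(t_0\mp q)\ell/p=2(t_0\mp1)k\pm\ell$. A miss therefore implies
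\begin{equation}
\label{eq:miss}
W>(1.919-\alpha)k+\ell\qquad\text{or}\qquad -W>(5.919-\alpha)k-\ell .
\end{equation}

\paragraph{Step 2. Comparison with nearer tails under $\pr_0$.}
Draw an assignment from $\pr_1$, and swap unit 1 with a uniformly chosen control. The new assignment has law $\pr_0$, and the new value of $W$ has conditional mean $(1-1/m)W$. Let $\ell'=3k-1$. On the first event in \eqref{eq:miss}, the new value of $W-\ell$ has conditional mean at least $\gamma_+k$. On the second, the new value of $-W-\ell'$ has conditional mean at least $\gamma_-k$. These bounds follow from $m\ge46$, $k\ge1$, $\ell<1.1$ and
\begin{equation}
\label{eq:gamma}
\gamma_+\le\tfrac{45}{46}(1.919-\alpha)-\tfrac{1.1}{46},\qquad
\gamma_-\le\tfrac{45}{46}(4.819-\alpha)-2 .
\end{equation}

We apply Lemma \ref{lem:tail} under $\pr_0$, with $L=N-1$ and $j=n$. By \eqref{eq:w}, the left side of \eqref{eq:tailcond} is at most $1.65k+0.14k^2+2h^2/95$. For $W$, take $h=\ell$ and $r=0.52k$. Then \eqref{eq:tailcond} holds because $1.68k+0.14k^2\le1.04k+0.81k^2$. For $-W$, take $h=\ell'\in[2k,3k]$ and $r=0.4k$. Then \eqref{eq:tailcond} holds because its left side is at most $1.98k^2$ and its right side is at least $2.08k^2$.

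By Jensen's inequality, the conditional expectation of the corresponding $\psi$ after the swap is at least $\psi(\gamma_\pm k)$ on the corresponding event in \eqref{eq:miss}. The two ratios $r^2(h+2r)/\psi(\gamma_\pm k)$ are at most
\begin{equation}
\label{eq:delta}
\Big(\frac{0.52}{\gamma_+-0.52}\Big)^2\frac{2.14}{2.14+\gamma_+}\le\delta_+
\qquad\text{and}\qquad
\Big(\frac{0.4}{\gamma_--0.4}\Big)^2\frac{3.8}{3.8+\gamma_-}\le\delta_- .
\end{equation}
We conclude that
\begin{equation}
\label{eq:step2}
\pr_1(S^2>\kappa Q)\le\delta_+\pr_0(W>\ell)+\delta_-\pr_0(W<-\ell').
\end{equation}

\paragraph{Step 3. If unit 1 is a control, crossing the level $\ell$ produces coverage.}
Under $\pr_0$, the units $2,\dots,N$ form a treated group of size $n$ and a control group of size $m-1$. Let $J$ and $M$ be the smaller and the larger of these sizes. Match the smaller group into the larger one by a uniformly random injection. Let $W^*$ be the value of $W$ after the arms are exchanged in all $J$ pairs. Given the unordered pairs, the arm of each unmatched unit is fixed, and the treated members of the pairs are chosen by independent fair coins. In particular, $(W,W^*)$ is exchangeable. Put
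\[
\chi=\pr_0(W>\ell\ge W^*)=\pr_0(W^*>\ell\ge W).
\]

We have $W=\sum_{i\ge2}\{Z_ix_i-\nu(1-Z_i)y_i\}$. Given the pairs, we can thus write $W-\ell=\sum_{j\le J}\xi_j$ with $\xi_j=x_i-\nu y_{i'}+C$. Here $i$ and $i'$ are the treated and control members of pair $j$, and $C$ is a constant common to all pairs. By Lemma \ref{lem:cube}, the event $(\sum_j\xi_j)^2\le\sum_j\xi_j^2$ has probability at least $\chi/4$. On this event, $(W-\ell)^2\le\{J/(J-1)\}\ssq(\xi_j:j\le J)$.

Let $Q_x$ be $\ssq$ of the $x_i$ over the treated units. Let $\overline y$ and $Q_y$ be the average and $\ssq$ of the $y_i$ over the controls other than unit 1. Then $\ssq(\xi_j:j\le J)^{1/2}\le Q_x^{1/2}+\nu Q_y^{1/2}$, and
\[
S=(W-\ell)-\lambda(y_1-\overline y),\qquad Q\ge\frac{n}{n-1}Q_x+Q_y+(y_1-\overline y)^2 .
\]
On the same event, the Cauchy--Schwarz inequality therefore gives
\[
S^2\le\left\{\frac{J}{J-1}\Big(\frac{n-1}{n}+\nu^2\Big)+\lambda^2\right\}Q\le3.6\,Q,
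\]
since either $J=n\ge2$ or $J=m-1\ge45$. Hence
\begin{equation}
\label{eq:step3}
\pr_0(S^2\le\kappa Q)\ge\chi/4 .
\end{equation}

\paragraph{Step 4. The nearer tails are bounded by the crossing probability.}
Let $\rt=J/M$. Given the assignment, $W^*$ is, up to sign, the sum of the $w_i$ over a random $J$-subset of the larger group. Its conditional mean is $-\rt W$. By \eqref{eq:srs}, its conditional variance is at most
\[
v=\rt(1-\rt)\frac{M}{M-1}\sum_{i\ge2}w_i^2 .
\]
In both cases below, $\rt\ell'>\ell$. Cantelli's inequality, applied given the assignment, shows that
\[
\pr_0(W>\ell)\le\Big\{1+\frac{v}{\ell^2(1+\rt)^2}\Big\}\chi,\qquad
\pr_0(W<-\ell')\le\Big\{1+\frac{v}{(\rt\ell'-\ell)^2}\Big\}\chi .
\]
With \eqref{eq:split}, \eqref{eq:step2} and \eqref{eq:step3}, the coverage is at least
\begin{equation}
\label{eq:final}
p+(q/4-pD)\chi,\qquad
D=\delta_++\delta_-+\frac{\delta_+v}{\ell^2(1+\rt)^2}+\frac{\delta_-v}{(\rt\ell'-\ell)^2}.
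\end{equation}

\emph{Case $n<m$.} Let $\rho=p/q$. Then $\ell=1$, $m\ge51$, $\rt=n/(m-1)\ge\rho$, and $\rho\ell'-1=(1+\rho)/2$. By \eqref{eq:w}, $\sum_{i\ge2}w_i^2\le0.75\,\Gamma(1+\rho)^2/\rho$, so $v\le0.79\,\Gamma(1-\rho)(1+\rho)^2$. Thus
\[
\rho D\le\delta_+\rho\{1+0.79\,\Gamma(1-\rho)\}+\delta_-\rho\{1+3.16\,\Gamma(1-\rho)\}.
\]
If $n\ge20$, then $0.79\,\Gamma\le1$, and the right side is at most $\delta_++25\delta_-/16<0.231$. If $5\le n\le19$, then $\rho\le19/81$, and it is at most $0.215$. If $n\le4$, then $\rho\le1/24$, and it is at most $0.15$. In all three ranges $pD\le q/4$, so \eqref{eq:final} is at least $p=p_*$.

\emph{Case $n\ge m$.} Now $n\ge50$, $k=1$, $\ell'=2$ and $\rt=(m-1)/n>0.8$. Hence $\ell(1+\rt)\ge1.8$ and $\rt\ell'-\ell\ge0.5$, and \eqref{eq:w} gives $v\le3.5(1-\rt)$. Since $1-\rt\le(p-q)/p+0.02$, the first row of Table \ref{tab:const} yields
\[
D\le0.215+0.6(1-\rt)\le1/4+0.6(p-q)/p .
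\]
Thus $pD\le q/4+(p-q)$. As $\chi\le1$, \eqref{eq:final} is at least $q=p_*$. This completes the proof. \qed

\section{Proofs of the remaining results}
\label{sec:rest}

\subsection{Proof of Theorem \ref{thm:adjusted}}
\label{sec:proofadjusted}

The theorem follows from Theorem \ref{thm:exact} and the next lemma with $t_1=t_0$. Some care is needed because the normalized numerator and denominator of $T_N$ may both tend to zero with positive probability. The remainders in (E2) are then not negligible.

\begin{lemma}
\label{lem:transfer}
Suppose Assumption \ref{ass:design} and Condition \ref{cond:lev} hold, and let $0<t_1<t$. Then
$\liminf_N\pr(|T_N|\le t)\ge\liminf_N\cC(N_1,N_0,t_1)$.
\end{lemma}

\begin{proof}
Denote the right side by $\phi$. If $r_N=0$, then $\that=\tau_N$ whenever both within-arm Gram matrices are nonsingular, so the coverage tends to one along such $N$. We may therefore assume $r_N=1$. Let unit 1 maximize $x_i^2+y_i^2$. By tightness, we can pass to a subsequence along which the coverage tends to its lower limit, $(x_1,y_1)$ tends to some $(x,y)$, and $(S,V_N,Z_1)$ converges in law to some $(U,V,A)$. By (E2) and the portmanteau theorem, the limit of the coverage is at least $\pr(U^2<t^2V)$. It suffices to show that
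\begin{equation}
\label{eq:goal}
\pr(|U|\le t_1V^{1/2},\ V>0)\ge\phi .
\end{equation}

For $\varepsilon\ge0$, consider the population without covariates whose outcomes are $(1+\varepsilon)e_1(z)$ for unit 1 and $e_i(z)$ for $i\ge2$. For this population, $N(\that-\tau_N)=S+\varepsilon(Z_1-p)c_1$ and $N^2\Vh\le\{1+o(1)\}(1+\varepsilon)^2V_N$. The definition of $\phi$ and the portmanteau theorem for closed sets give
\begin{equation}
\label{eq:perturb}
\pr\{|U+\varepsilon(A-\pi)(x+y)|\le t_1(1+\varepsilon)V^{1/2}\}\ge\phi .
\end{equation}

Suppose $x+y\ne0$. The events $\{U+\varepsilon(A-\pi)(x+y)=0\}$ are disjoint for different $\varepsilon$, so they have probability zero along some sequence $\varepsilon\downarrow0$. Along this sequence, the event in \eqref{eq:perturb} may be intersected with $\{V>0\}$ without changing its probability. The reverse Fatou lemma gives \eqref{eq:goal}.

Suppose $x+y=0$. If $x\ne0$, then $V\ge x^2>0$. If $x=y=0$, then $\var(V_N)\to0$ by \eqref{eq:srs}, while $\E V_N\ge r_N^2=1$, so $V\ge1$. In either case, \eqref{eq:perturb} with $\varepsilon=0$ is \eqref{eq:goal}.
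\end{proof}

\subsection{Proofs of Propositions \ref{prop:optimal} and \ref{prop:small}}
\label{sec:proofprops}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
(a) Let $Y_1(1)=M$ and let all other potential outcomes be zero. When $Z_1=0$, the data do not depend on $M$, whereas $\tau_N=M/N$. There are finitely many assignments, so for large $M$ the interval misses whenever $Z_1=0$. Its coverage is then at most $N_1/N$. Exchanging the arms gives the bound $N_0/N$.

(b) Let $X_1=M$ and $Y_1(1)=Y_1(0)=0$. For $i\ge2$, let $X_i=Y_i(1)=Y_i(0)=i$. Then $\tau_N=0$. Fix an assignment and let $M\to\infty$. In the arm without unit 1 the fit is exact, and the fitted value at $\overline X$ is $\overline X\to\infty$. In the other arm the slope is $O(1/M)$, so the fitted value at $\overline X$ is bounded. Thus $|\that|\to\infty$, while $\Vh$ is bounded because the outcomes are fixed. For large $M$, the interval misses at every assignment.
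\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
(a) Let $1<t_1<t$ and $\kappa=t_1^2$. By Lemma \ref{lem:moments} and \eqref{eq:ab},
\[
\frac{\var F}{(\E F)^2}\le\max\left\{\frac{(1-\pi_*)\kappa}{\pi_*(\kappa-1)},\ \frac{2}{(\kappa-1)^2}\right\}+o(1),
\]
uniformly over populations with $d=0$ and $r_N>0$. By Cantelli's inequality, $\liminf_N\cC(N_1,N_0,t_1)$ is at least the stated bound evaluated at $t_1$. Apply Lemma \ref{lem:transfer} and let $t_1\uparrow t$.

(b) The indicators $Z_1,\dots,Z_4$ converge in law to independent fair coins. Given $Z_1+Z_2+Z_3=j$ and $Z_4=z$,
\[
T_N^2\to\frac{\{6(2j-3)+9(2z-1)\}^2}{148+72(j-z)} .
\]
For $j=0,1,2,3$, the limits are $\frac{81}{76},\frac{9}{148},\frac{45}{44},\frac{729}{292}$ if $z=1$, and $\frac{729}{148},\frac{45}{44},\frac{9}{292},\frac{81}{364}$ if $z=0$. For $1\le t^2<45/44$ and large $N$, the interval therefore covers exactly when $(j,z)$ is $(1,1)$, $(2,0)$ or $(3,0)$. The limiting probability of these cases is $(3+3+1)/16$.
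\end{proof}

\end{document}
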